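# An Exponentially Blockaded Polaritonic Quantum Dot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavity Rydberg polaritons allow a cloud of atoms to transmit light one photon at a time [1]. In a single-mode dot the residual pair rate falls only as the inverse square of the cooperativity of a blockade volume, so good blockade calls for small, dense clouds. Here we show theoretically that sending the light through $M$ resonator modes in succession, all inside one cloud, suppresses $g_2(0)$ exponentially in $M$. We prove this in the microscopic three-level model, for arbitrary atomic positions and without tuning the interactions. For clouds much larger than a blockade radius we find $g_2(0)$ in closed form: the inverse square becomes an inverse $2M$-th power, and the gain survives at fixed total transmission. Finally, we prove that no passive photon filter tolerant to the value of its interaction shift can do better than an exponential in the ratio of that shift to the Rydberg linewidth, and that the multi-pass dot attains this scaling.

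---

Photonic gates and photonic materials both rely on an element that passes one photon and rejects a second. Such an element is judged by its single-photon transmission $T$ and by the intensity autocorrelation $g_2$ of its output.

Jia *et al.* built one from Rydberg-dressed atoms in an optical resonator, and measured $g_2(0)=0.27(8)$ after slicing the cloud to about one blockade radius [1]. The platform has since produced Laughlin states of light [2] and coherently controlled super-atoms [3]. Imperfect blockade remains a central limitation, addressed recently through better modeling [4], pulse shaping [5] and Förster resonances [6]. In steady state the dot acts as one nonlinear mode [7,8], whose figure of merit is the cooperativity $C_b$ of the blockaded atoms [9] and whose $g_2(0)$ falls as $C_b^{-2}$.

Other routes have their own costs. Engineered three-body couplings again give the inverse square of a cooperativity [10]. Interference can null $g_2(0)$, and chains of cavities relax the requirements for doing so, but the nulls occur only at tuned parameters [11–13]. Free-space attenuation is exponential, but in the optical depth of one blockade radius, which must therefore be large [14]. Dephasing of stored excitations requires pulsed control [15].

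Below we obtain exponential suppression in continuous transport, without requiring large $C_b$. We first bound $g_2(0)$ for an arbitrary cloud, then solve the large-cloud limit, and close with a limit that applies to any passive architecture. All results are analytic, and quoted numbers are evaluations of the formulas.

The dot consists of $M$ two-sided resonator modes, or "passes", with the output of each feeding the next through an isolator. Each mode couples to its own atoms, but Rydberg atoms in different passes interact. Narrow parallel modes threading one cloud are an example. As in Ref. [1], all fields are resonant, $G$ is the collective coupling and $\Omega$ is the control coupling. The resonator, P-state and Rydberg linewidths are $\kappa$, $\Gamma$ and $\gamma_r\le\Gamma$. With $C=4G^2/\kappa\Gamma$ and $\gamma_b=4\Omega^2/\Gamma$, the transmission is (SI A)

$$
T=\left[\frac{T_0}{(1+C_0)^2}\right]^M,\qquad C_0=\frac{C\gamma_r}{\gamma_r+\gamma_b},\tag{1}
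$$

where $T_0$ is the transmission of an empty pass. For two photons to exit together, the later one must cross all $M$ passes while the earlier one is still in the cloud. It is therefore blockaded $M$ times.

To quantify this, assign to a pair of atoms with Rydberg shift $U$ the weight

$$
b(U)=\frac{\Gamma+\gamma_r}{2|z|^2/\mathrm{Re}\,z+\gamma_b},\qquad z=\frac{\Gamma+\gamma_r}{2}+\frac{2\Omega^2}{\gamma_r+iU}.
$$

For $\gamma_r=0$ this is $(1+\gamma_b/\Gamma+\gamma_b^2/U^2)^{-1}$. Average $b/(1+b)$ over atom pairs drawn from two given passes (possibly the same one), weighting each atom by its squared coupling. Let $f$ be the smallest such average, which measures the blockaded fraction of the cloud. Define

$$
C_f=\frac{4G^2}{\kappa(\Gamma+\gamma_r)}\frac{f}{1+2f},\qquad
\frac1\Lambda=(1+\xi)^2\left(\frac1{C_f}+\frac\kappa\Gamma\right),\qquad
\xi=\frac{\sqrt{(\kappa+\Gamma)^2/4+\Omega^2}}{G}.
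$$

Our first result (SI B) is that under weak driving, whenever $Q<1$,

$$
\boxed{\,g_2(0)\le\frac{1+G^2/\Omega^2}{1-Q^2}\,Q^{2M},\qquad Q=(1+C_0)\,\frac{1+\Lambda\kappa/G}{1+\Lambda}.}\tag{2}
$$

This holds for any atom number, any positions and shifts of either sign. It involves no adiabatic elimination or super-atom approximation.

For $\gamma_r=0$ and $G>\kappa$, *any* $f>0$ gives $Q<1$. With lossless optics, a cloud of any size then approaches perfect blockade at unit transmission. For small $\gamma_r$, choosing $M\propto1/C_0$ keeps $T$ above any prescribed value less than one, while $g_2(0)$ becomes exponentially small in $1/\gamma_r$.

As an example, take $(G,\kappa,\Gamma,\Omega,\gamma_r)=2\pi\times(20,1.6,6,3,0.005)$ MHz and $f=0.03$, so that about one pair in ten is blockaded. Then $Q\approx0.54$. The constants are conservative: at the smaller $G$ and larger $\gamma_r$ of Ref. [1], $Q$ exceeds one and the bound gives no information.

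The exact suppression can be found when the cloud is extended at fixed density, with $C_0$ held finite and all passes blockading one another equally (SI C). The interactions then enter only through the pair average

$$
C_b=C\left\langle\frac{1}{1+\gamma_b/\Gamma-i\gamma_b/U}\right\rangle,\qquad q\equiv\frac{1+C_0}{1+C_0+C_b},
$$

and

$$
\boxed{\,g_2(0)=\left|2\sum_{n=0}^{M-1}\binom{M-1+n}{n}\Big(\frac q2\Big)^{M+n}\right|^2\le4\left(\frac{|q|}{2-|q|}\right)^{2M}.}\tag{3}
$$

For $M=1$ this is the familiar single-mode form $|q|^2$ [6,7]. For general $M$ it falls as $|C_b|^{-2M}$. With $q$ real, a large cloud that gives $0.27$ in one pass gives $0.042$ in two and $8\times10^{-4}$ in four. Sharing the cloud is essential. A series of $M$ *separate* dots has $g_2(0)\ge q^2/4M$, a power law like that found for cascaded emitters [16].

The improvement persists when the total transmission is held fixed. The ratio $F=C_b/C_0$ does not depend on $\kappa$, so a single resonant pass has $g_2(0)\ge|1+F|^{-2}$ at any finesse. With $T_0=1$ and $\kappa$ adjusted to hold $T$ constant, Eq. (3) instead gives

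$$
g_2(0)\longrightarrow T^{\,2\,\mathrm{Re}F}\qquad(M\to\infty).\tag{4}
$$

For $F=10$, one pass cannot go below $8\times10^{-3}$ even as $T\to0$. At $T=1/2$ the multi-pass values are:

| $M$ | 1 | 2 | 4 | $\infty$ |
|---|---|---|---|---|
| $g_2(0)$ | $6.5\times10^{-2}$ | $1.1\times10^{-2}$ | $1.3\times10^{-3}$ | $9.5\times10^{-7}$ |

In SI D we go beyond weak driving, using an effective master equation that reproduces Eq. (3). Within that model the exponential suppression holds up to a mean polariton number independent of $M$. At weak drive it also extends to delays equal to any fixed fraction of the transit time.

To ask whether another design could do better, consider bosonic excitations with a uniform Rydberg shift $U$, as in the simple model of Ref. [1]. Allow any passive linear network, including time-dependent controls that conserve excitation number. Let $T$ be the transmission of a one-photon pulse, and $P_2$ the probability that two photons in that same pulse are both transmitted. Because pair shifts vary widely, we require the filter to work for every $U\ge U_0$. Then (SI E)

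$$
\boxed{\,\sup_{U\ge U_0}\frac{P_2}{T^2}\ \ge\ T^{\,2+2\pi U_0/\gamma_r}.}\tag{5}
$$

Conversely, in the same model and for any $0<\delta\le1$, a dot with $M=\lfloor\delta U_0/8\gamma_r\rfloor\ge1$ passes achieves (SI F)

$$
T\ge e^{-\delta},\qquad \sup_{U\ge U_0}P_2\le4\sqrt M\,e^{-\delta M/4}.\tag{6}
$$

At fixed transmission, the best achievable pair suppression is thus $\exp[-\Theta(U_0/\gamma_r)]$. We have not determined the optimal constant in the exponent.

In summary, repeated passage through one cloud turns the power-law blockade of a polaritonic dot into an exponential one. The model assumes stationary atoms, a uniform control field and negligible delay between passes, and it treats Rydberg decoherence as decay. It also excludes light that skips passes, which would set a floor on $g_2$. An experiment will need isolated modes and resonators with $T_0$ well above the 8.2% of Ref. [1]. Two passes already change $C_b^{-2}$ into $C_b^{-4}$, and are the natural first test.

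---

## A. Methods

Mode $a_j$ couples to a set $S_j$ of three-level atoms. The sets are disjoint, and $\sum_{x\in S_j}|g_x|^2=G^2$. The Hamiltonian is

$$
H=\sum_{j=1}^M\sum_{x\in S_j}\left(g_xa_j\sigma_x^{eg}+\Omega\sigma_x^{re}+\mathrm{h.c.}\right)+\frac12\sum_{x\ne y}U_{xy}\sigma_x^{rr}\sigma_y^{rr}.
$$

Write $k=\kappa/2$, $p=\Gamma/2$ and $s=\gamma_r/2$. Cascading [17] adds $\beta a_{j-1}$ to $\dot a_j$, where $\beta=k\sqrt{T_0}$ and $a_0$ is the probe amplitude. We use the non-Hermitian perturbation theory of Ref. [1], which is exact at leading order in the probe, and scale $a_0$ to one. Averages and norms over atoms carry the weights $\mu_x=|g_x|^2/G^2$.

### Linear Transmission

Write the amplitudes of atom $x$ as $-i(g_x/G)e(x)$ and $-(g_x/G)r(x)$. An isolated pass evolves as $\dot\psi=-K\psi$, with

$$
K(a,e,r)=\big(ka+G\langle e\rangle,\ \ pe-Ga+\Omega r,\ \ sr-\Omega e\big).
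$$

The steady state $K\psi_j=(\beta a_{j-1},0,0)$ is

$$
\psi_j=\eta^j\left(1,\ \frac{Gs}{ps+\Omega^2},\ \frac{G\Omega}{ps+\Omega^2}\right),\qquad\eta=\frac{\beta/k}{1+C_0}.
$$

Thus $T=\eta^{2M}$, which is Eq. (1). Since $s\le p$, we also have $\|\psi_j\|^2\le Z\eta^{2j}$ with $Z=1+G^2/\Omega^2$.

### Two Excitations

Let $\Psi_{jl}$ be the amplitude for one excitation in pass $j$ (atom label $x$) and one in pass $l$ (label $y$). It is normalized to equal $\psi_j\otimes\psi_l$ in a linear medium. Its generator is $K\otimes1+1\otimes K$, plus $iU_{xy}$ on the $rr$ component. An atom cannot be excited twice, so for $j=l$ the atom–atom components vanish at $x=y$, and we set $b=0$ there.

Collect the components in which the first, or the second, excitation is a photon:

$$
X_{jl}=\big(A,E_1(y),R_1(y)\big),\qquad Y_{jl}=\big(A,E_2(x),R_2(x)\big).
$$

Sector $(j,l)$ is driven by $X_{j-1,l}=(A',E_1',R_1')$ and $Y_{j,l-1}=(A'',E_2',R_2')$, with $X_{0l}=\psi_l$ and $Y_{j0}=\psi_j$. Setting $\Psi_\pm=\Psi_{er}\pm\Psi_{re}$ and eliminating $\Psi_{rr}=\Omega\Psi_+/(2s+iU)$, the steady state obeys

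$$2kA+G\langle E_1+E_2\rangle=\beta(A'+A''),\tag{A1}$$

$$(k+p)E_1-GA+\Omega R_1+G\langle\Psi_{ee}\rangle_x=\beta E_1',\tag{A2}$$

$$(k+s)R_1-\Omega E_1+G\langle\Psi_{er}\rangle_x=\beta R_1',\tag{A3}$$

together with the mirror images of (A2) and (A3). For $x\ne y$,

$$2p\Psi_{ee}+\Omega\Psi_+=G(E_1+E_2),\tag{A4}$$

$$z\Psi_+-2\Omega\Psi_{ee}=G(R_1+R_2),\tag{A5}$$

$$(p+s)\Psi_-=G(R_1-R_2).\tag{A6}$$

If $s=U=0$, Eq. (A5) is replaced by $\Psi_+=0$, and $b=0$. The steady state is unique: an undamped mode could have only an $rr$ component, which $\Omega$ couples to the damped $er$ component. The output correlation is $g_2(0)=|A_{MM}|^2/\eta^{4M}$.

## B. Exponential Blockade in an Arbitrary Cloud

We show that each sector emits a smaller amplitude than it receives, and then sum over sectors. Define

$$
E^2=\|E_1\|^2+\|E_2\|^2,\qquad R^2=\|R_1\|^2+\|R_2\|^2,
$$

$$
\mathcal N^2=\|X_{jl}\|^2+\|Y_{jl}\|^2=2|A|^2+E^2+R^2,\qquad \mathcal N'^2=\|X_{j-1,l}\|^2+\|Y_{j,l-1}\|^2.
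$$

### Loss Balance

The terms in $G$, $\Omega$ and $U$ are anti-Hermitian. The real part of the inner product of the steady-state equations with $\Psi_{jl}$ therefore gives

$$
k\mathcal N^2+\mathcal D\le\beta\mathcal N\mathcal N',\tag{B1}
$$

$$
\mathcal D=pE^2+sR^2+\Big\langle2p|\Psi_{ee}|^2+\tfrac12\mathrm{Re}\,z\,|\Psi_+|^2+\tfrac12(p+s)|\Psi_-|^2\Big\rangle .
$$

We now bound each part of $\mathcal N$ by the atomic loss $\mathcal D$.

### Rydberg Components

The Cauchy–Schwarz inequality applied to (A5) gives

$$
G^2|R_1+R_2|^2\le2\left(\frac{|z|^2}{\mathrm{Re}\,z}+\frac{\Omega^2}{p}\right)\left(2p|\Psi_{ee}|^2+\tfrac12\mathrm{Re}\,z\,|\Psi_+|^2\right).
$$

Combining this with (A6),

$$
\mathcal D\ge\frac{G^2}{2(p+s)}\,\mathcal I,\qquad\mathcal I=\big\langle|R_1-R_2|^2+b\,|R_1+R_2|^2\big\rangle.\tag{B2}
$$

The excluded points $x=y$ contribute nothing to $\mathcal I$, because $R_1=R_2$ as functions when $j=l$.

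Write $R_1=m+d+h_1(y)$ and $R_2=m-d+h_2(x)$, with $m,d$ constant and $\langle h_i\rangle=0$. Put $h=h_1+h_2$. Then

$$
R^2=2|m|^2+2|d|^2+\|h\|^2,\qquad\langle|R_1-R_2|^2\rangle=4|d|^2+\|h\|^2 .
$$

For $0\le\lambda<1$, minimizing over $h$ at each point gives

$$
\mathcal I-\lambda R^2\ge\big\langle(1-\lambda)|h|^2+b|2m+h|^2\big\rangle-2\lambda|m|^2\ge\left[4\left\langle\frac{(1-\lambda)b}{1-\lambda+b}\right\rangle-2\lambda\right]|m|^2 .
$$

The bracket is at least $4(1-\lambda)f-2\lambda$, which vanishes at $\lambda=2f/(1+2f)$. Hence

$$
\mathcal D\ge kC_fR^2.\tag{B3}
$$

### Remaining Components

By definition, $\mathcal D\ge p\,(E^2+2\|\Psi_{ee}\|^2)$. Averaging (A2) and its mirror image over atoms, and adding them, gives

$$
\sqrt2|A|\le\sqrt2\,\|\Psi_{ee}\|+\xi\sqrt{E^2+R^2}+\beta\mathcal N'/G .
$$

The triangle inequality and (B3) then yield

$$
\mathcal N-\frac{\beta\mathcal N'}{G}\le(1+\xi)\sqrt{2\|\Psi_{ee}\|^2+E^2+R^2}\le\sqrt{\frac{\mathcal D}{k\Lambda}} .
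$$

It follows that $\mathcal D\ge k\Lambda(\mathcal N^2-2\beta\mathcal N\mathcal N'/G)$. This also holds when the left side above is negative, since the lower bound is then non-positive. Inserting it into (B1),

$$
\mathcal N\le\frac\beta k\,\frac{1+\Lambda\kappa/G}{1+\Lambda}\,\mathcal N'=\eta Q\,\mathcal N'.\tag{B4}
$$

### Sum over Passes

Let $\Sigma_n=\eta^{-2n}\sum_{j+l=n}\mathcal N_{jl}^2$, with $1\le j,l\le M$ and $\Sigma_1=0$. Each $X$ and each $Y$ drives at most one sector. Two boundary inputs enter for each $2\le n\le M+1$, and none afterwards. Equation (B4) thus gives

$$
\Sigma_n\le Q^2(\Sigma_{n-1}+2Z)\quad(n\le M+1),\qquad\Sigma_n\le Q^2\Sigma_{n-1}\quad(n>M+1).
$$

Therefore $2g_2(0)\le\Sigma_{2M}\le2Z\sum_{i=M}^{2M-1}Q^{2i}$, which proves Eq. (2).

## C. Exact Solution for a Large Cloud

Let $\chi_0=(1+\gamma_b/\Gamma-i\gamma_b/U)^{-1}$, set to zero at $x=y$. Take $G\to\infty$ at fixed $\kappa,\Gamma,\Omega,\beta$ and $M$, under three conditions:

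1. $C_0$ converges, so $s=O(G^{-2})$.
2. Single-atom couplings stay bounded, so $\mu_{\max}=O(G^{-2})$.
3. Each atom blockades a bounded cooperativity. That is, $C\langle|\chi_0|\rangle_x$ and $C\langle|\chi_0|\rangle_y$ are uniformly bounded, and $C\langle\chi_0\rangle\to C_b$ in every sector.

The kernel $\chi=p/(z+\Omega^2/p)$ satisfies $\chi=\chi|_{U=0}+\chi_0[1+O(s)]$ uniformly in $U$, and $C\chi|_{U=0}\to C_0$. It therefore obeys the same bounds, with $C\langle\chi\rangle\to C_0+C_b$.

### Reduction to One Amplitude per Sector

Multiply all two-excitation amplitudes by $\Omega/G$. We show by induction on $j+l$ that, for bounded numbers $m=m_{jl}$,

$$
\|E_i\|\to0,\qquad\|R_i-m\|\to0,\qquad GA-\Omega m\to0 .
$$

The boundary inputs have this form, with $m_{0l}=m_{l0}=\eta^l$.

By (B1), $\mathcal N$ and $\mathcal D$ are bounded. Equation (B2) then gives $\|R_i-m\|=O(1/G)$, with $m=\langle R_1+R_2\rangle/2$. Equation (A4) gives $\|E_1+E_2\|=O(1/G)$, since the points $x=y$ add only $O(\mu_{\max})$ to the squared norm. Subtracting the averages of (A2) and its mirror image gives $\langle E_1-E_2\rangle\to0$. Hence $E\to0$.

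Next, (A4) and (A5) give

$$
p\Psi_+=G\chi\,[R_1+R_2+(\Omega/p)(E_1+E_2)],
$$

so $G\langle\Psi_+\rangle=2k(C_0+C_b)m+o(1)$. Adding the averages of (A3) and its mirror image,

$$
2km+G\langle\Psi_+\rangle=\beta(m_{j-1,l}+m_{j,l-1})+o(1).\tag{C1}
$$

Finally, subtract $\Omega$ times (C1) from $G$ times (A1), and use the average of (A4). The excluded points contribute $O(G^2\mu_{\max}E)=o(1)$, leaving

$$
2k(GA-\Omega m)+2pG\langle\Psi_{ee}\rangle=o(1).
$$

The average of (A2) gives $G\langle\Psi_{ee}\rangle=GA-\Omega m+o(1)$. So $GA-\Omega m\to0$, completing the induction.

### Solution of the Recursion

By (C1), the limits $u_{jl}=\lim m_{jl}/\eta^{j+l}$ obey

$$
u_{jl}=\frac q2\,(u_{j-1,l}+u_{j,l-1}),\qquad u_{0l}=u_{j0}=1,\qquad g_2(0)=|u_{MM}|^2.\tag{C2}
$$

Thus $u_{MM}$ is the mean of $q^L$, where $L$ is the number of steps a fair walk takes from $(M,M)$ to an axis, lowering one index per step. For $0\le n<M$,

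$$
\Pr(L=M+n)=2\binom{M-1+n}{n}2^{-M-n},
$$

which gives the equality in Eq. (3).

Since $\mathrm{Re}\,C_b\ge0$, we have $|q|\le1$. With $\rho_0=|q|/(2-|q|)$, both $\rho_0^j$ and $\rho_0^l$ solve the recursion with $q$ replaced by $|q|$. Induction gives

$$
|u_{jl}|\le\rho_0^{\,j}+\rho_0^{\,l},\tag{C3}
$$

and hence the inequality in Eq. (3).

At $T_0=1$ and fixed $T$, Eq. (1) gives $1/q=1+F(1-T^{1/2M})$. Setting $M=1$ gives the single-pass floor. As $M\to\infty$, $q^{2M}\to T^F$ and $L/2M\to1$ in probability. Bounded convergence gives Eq. (4).

For separate dots the same derivation applies with $C_b=0$ when $j\ne l$, so the walk collects a factor $q$ only on the diagonal. It avoids returning there for $2M-2$ steps with probability $\binom{2M-2}{M-1}4^{1-M}\ge1/(2\sqrt M)$. For real $q$, this gives $u_{MM}\ge q/(2\sqrt M)$.

## D. Finite Drive and Delay in an Effective Model

This section uses a model with one bosonic polariton $d_j$ per pass. Its linear dynamics is $\dot d_j=\frac{\gamma_D}{2}(\eta d_{j-1}-d_j)$, where $\gamma_D$ is the polariton linewidth and $d_0=\alpha$ is the drive. With $w=1/q-1$, $\mathrm{Re}\,w>0$ and $\hat n=\sum_jd_j^\dagger d_j$, we add

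$$
H_{\rm int}=\tfrac12\gamma_D\,\mathrm{Im}\,w\ \hat n(\hat n-1),\qquad L_{jl}=\sqrt{\gamma_D\,\mathrm{Re}\,w}\ d_jd_l,
$$

with one jump operator for each ordered pair. The weak-drive limit is exactly (C2). The model omits shelved Rydberg atoms [1], and we do not derive it microscopically beyond two excitations.

### Finite Drive

Let $O_{jl}=d_j^\dagger d_l^\dagger d_ld_j$ and $I_{jl}=\langle O_{jl}\rangle$. The operator $O_{jl}$ commutes with $H_{\rm int}$. Pair loss contributes $-\gamma_D\mathrm{Re}\,w\,(4\hat n-6)O_{jl}\le-2\gamma_D\mathrm{Re}\,w\,O_{jl}$ to its derivative. In steady state, Cauchy–Schwarz then gives

$$
(1+\mathrm{Re}\,w)\sqrt{I_{jl}}\le\frac\eta2\left(\sqrt{I_{j-1,l}}+\sqrt{I_{j,l-1}}\right),
$$

and likewise $\langle d_l^\dagger d_l\rangle\le\eta^{2l}|\alpha|^2$. Hence $\sqrt{I_{jl}}\le|\alpha|^2\eta^{j+l}\bar u_{jl}$ at any drive, where $\bar u$ solves (C2) with $q$ replaced by $1/(1+\mathrm{Re}\,w)$.

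To bound the flux from below, set $v_j=\langle d_j\rangle/\alpha\eta^j$. The steady state obeys

$$
v_j-v_{j-1}=-\frac{2w\langle\hat nd_j\rangle}{\alpha\eta^j},\qquad|\langle\hat nd_j\rangle|\le\sum_l\sqrt{\langle d_l^\dagger d_l\rangle I_{jl}}\le|\alpha|^3\eta^j\sum_l\bar u_{jl}.
$$

Summing the recursion for $\bar u$ over all sectors gives $\sum_{jl}\bar u_{jl}\le M/\mathrm{Re}\,w$. Thus $|v_M|\ge1-\epsilon$, with $\epsilon=2M|\alpha|^2|w|/\mathrm{Re}\,w$. For $\epsilon<1$,

$$
g_2(0)\le\frac{4\,(1+2\,\mathrm{Re}\,w)^{-2M}}{(1-\epsilon)^4}.
$$

Here $M|\alpha|^2$ is the polariton number of a lossless, non-interacting dot.

### Finite Delay

At weak drive, a detection resets $v_j$ to $u_{jM}$. Afterwards $\dot v_j=\frac{\gamma_D}2(v_{j-1}-v_j)$ with $v_0=1$, and $g_2(\tau)=|v_M(\tau)|^2$. By (C3) and comparison,

$$
|v_j(\tau)|\le2\rho^{\,j}e^{(1/\rho-1)\gamma_D\tau/2}\qquad\text{for any }\rho\in[\rho_0,1].
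$$

Let $\tau$ be a fraction $\theta<1$ of the transit time $2M/\gamma_D$. Then $|v_M|\le2[\rho e^{\theta(1/\rho-1)}]^M$, and the bracket is below one for $\rho$ slightly below one. A similar gap in time is known for multi-step emitters [18].

## E. A Limit on Any Passive Photon Filter

The argument is in the spirit of the Bode–Fano bound [19], with the interaction shift in place of frequency.

Let $\Pi$ project onto Rydberg modes, in a one-particle space that includes all input and output fields. A passive filter has an arbitrary generator $K(t)$ with $K+K^\dagger\ge\gamma_r\Pi$. Two excitations evolve under $K\otimes1+1\otimes K+iU\,\Pi\otimes\Pi$. For complex $U$,

$$
\frac{d}{dt}\|\Psi\|^2\le-2(\gamma_r-\mathrm{Im}\,U)\,\|(\Pi\otimes\Pi)\Psi\|^2 .
$$

Let $\varphi$ be the input pulse, and $\varphi_{\rm out}$ the normalized transmitted one-photon state. Let $\Phi(U)$ be the amplitude from $\varphi\otimes\varphi$ to $\varphi_{\rm out}\otimes\varphi_{\rm out}$. For $\mathrm{Im}\,U<\gamma_r$, $\Phi$ is analytic and $|\Phi|\le1$. Analyticity follows from the Dyson series, and extends to infinite durations by Vitali's theorem. Also $\Phi(0)=T$, and $|\Phi|^2\le P_2$ for real $U$.

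Put $\varepsilon=\sup_{U\ge U_0}|\Phi(U)|$, and for $\mathrm{Im}\,\zeta>0$ define

$$
U(\zeta)=U_0+i\gamma_r-\frac{\gamma_r}{\pi}(\zeta+1+\ln\zeta).
$$

This maps the upper half-plane into $\mathrm{Im}\,U<\gamma_r$, and the negative real axis onto $[U_0,\infty)$.

We use the two-constants theorem [20]: a bounded analytic function on the upper half-plane, with boundary modulus at most $1$ on the positive axis and at most $\varepsilon$ on the negative axis, has modulus at most $\varepsilon^{\vartheta/\pi}$ at $\arg\zeta=\vartheta$.

The point $\zeta=re^{i\vartheta}$ maps to $U=0$ when

$$
r=\frac{\pi-\vartheta}{\sin\vartheta}\ge1,\qquad(\pi-\vartheta)\cot\vartheta+1+\ln r=\frac{\pi U_0}{\gamma_r}.
$$

The left side of the second equation runs from $\infty$ to $0$ as $\vartheta$ runs from $0$ to $\pi$, so a solution exists. If $\vartheta<\pi/2$, then $\cot\vartheta\ge1/\vartheta-\vartheta/2$ gives $\pi U_0/\gamma_r\ge\pi/\vartheta-\pi^2/8$. If $\vartheta\ge\pi/2$, then $\pi/\vartheta\le2$. In both cases $\pi/\vartheta\le2+\pi U_0/\gamma_r$.

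The theorem gives $T\le\varepsilon^{\vartheta/\pi}$. Hence $\sup P_2\ge\varepsilon^2\ge T^{4+2\pi U_0/\gamma_r}$, which is Eq. (5).

## F. Reaching the Exponential Scaling with Pulses

Take $M$ cascaded two-sided Rydberg modes with uniform shift $U$ and total radiative linewidth $U_0/2$. This is a filter of the class in SI E. Choose units with $U_0=4$, so that $s=2\gamma_r/U_0$ and $2sM\le\delta/2$. The one- and two-excitation amplitudes obey

$$
\dot d_j=-(1+s)d_j+d_{j-1},\qquad\dot\Psi_{jl}=-(2+2s+iU)\Psi_{jl}+\Psi_{j-1,l}+\Psi_{j,l-1},
$$

with $d_0=\varphi$ and $\Psi_{0l}=\Psi_{l0}=\varphi d_l$. Use a normalized pulse $\varphi\propto e^{-t^2/4\sigma^2}$ with $\sigma^2=M/2\delta$. Averaging over its spectrum,

$$
T=\big\langle[(1+s)^2+\omega^2]^{-M}\big\rangle\ge e^{-2sM}\big\langle e^{-M\omega^2}\big\rangle=\frac{e^{-2sM}}{\sqrt{1+\delta}}\ge e^{-\delta}.
$$

If both photons are transmitted, the first leaves while the other is in the dot or has yet to arrive. Therefore

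$$
P_2\le2\sum_{j=1}^M\int|\Psi_{jM}|^2dt+2\iint_{t'>t}|d_M(t)|^2|\varphi(t')|^2\,dt\,dt'.\tag{F1}
$$

Set $\nu=\delta/4$. Since $\ln(1+\nu)\ge3\nu/4$,

$$
e^{2\sigma^2\nu^2}(1+\nu)^{-M}\le e^{-\delta M/8}.\tag{F2}
$$

In the second term of (F1), insert $e^{2\nu(t'-t)}\ge1$. Each pass reduces $\|e^{-\nu t}d_j\|$ by at least a factor $1+\nu$, and $\|e^{\pm\nu t}\varphi\|^2=e^{2\sigma^2\nu^2}$. By (F2), this term is at most $2e^{-\delta M/4}$.

For the first term, Fourier transform with the kernel $e^{i\Delta t}$. The boundary values are

$$
\hat\Psi_{0l}(\Delta)=\int\frac{d\omega}{2\pi}\,\frac{\hat\varphi(\Delta-\omega)\,\hat\varphi(\omega)}{(1+s-i\omega)^l}.
$$

Shifting the contour by $i\nu'$, for any $\nu'\ge0$, gives

$$
|\hat\Psi_{0l}(\Delta)|\le e^{-\sigma^2\Delta^2/2+2\sigma^2\nu'^2}(1+\nu')^{-l}.
$$

By induction, $\hat\Psi_{jl}$ obeys the same bound with $l$ replaced by $j+l$, provided $|2+2s+i(U-\Delta)|\ge2(1+\nu')$. For $\Delta\le2$ and $U\ge4$ this allows $\nu'=\nu$. For $\Delta>2$ take $\nu'=0$, and use $e^{-\sigma^2\Delta^2/4}\le e^{-\sigma^2}\le e^{-\delta M/8}$. In both cases

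$$
|\hat\Psi_{jM}(\Delta)|\le e^{-\delta M/8}\,e^{-\sigma^2\Delta^2/4}.
$$

By Parseval's identity, the first term of (F1) is at most $2Me^{-\delta M/4}/(\sigma\sqrt{2\pi})\le2\sqrt M\,e^{-\delta M/4}$. Adding the two terms proves Eq. (6).
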